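# A short proof of global regularity for the Obukhov model, including the critical space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiselev and Zlatoš proved that the inviscid Obukhov shell model has global solutions for all data in $H^s$, $s>1$, and asked whether this holds for $s=1$. We give a short, self-contained proof for all $s\ge1$. It rests on one inequality for the angle between a mode and the tail of modes above it. The same argument gives a double exponential growth bound when $s>1$.

## 1. Introduction

Fix $\lambda>1$. The Obukhov model [O, W] is the system

$$
u_j'=\lambda^j u_{j-1}u_j-\lambda^{j+1}u_{j+1}^2\quad(j\ge0),\qquad u_{-1}=0. \tag{1}
$$

Let $H^s$ be the space of real sequences with $\|u\|_s^2=\sum_{j\ge0}\lambda^{2sj}u_j^2<\infty$.

**Theorem 1.** *Let $s\ge1$. For every initial datum in $H^s$ and every $T>0$, the system (1) has a unique solution in $C([0,T];H^s)$.*

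**Previous results.** For $s>1$ this is the main theorem of Kiselev and Zlatoš [KZ, Theorem 1.2]. To our knowledge theirs is the only proof in the literature, and it is the one cited in [CDF, CDP, JL, P]. The case $s=1$ was posed in [KZ] and is recorded as open by Cheskidov, Dai and Palasek [CDP, Remark 1.9(iv)].

The range $s\ge1$ is sharp: [CDP, Corollary 1.8] gives a solution that starts in every $H^s$ with $s<1$ and blows up in finite time in every $H^s$ with $0<s<1$. Palasek [P] proved blowup from smooth data when $\lambda^j$ is replaced by a super-exponential sequence. He also reports a regularity theorem of Looi for the viscous model, whose mechanism depends on dissipation.

**What is new.** The main contribution is the simpler proof. The endpoint $s=1$ and the growth bound in Section 4 are, to our knowledge, new results.

We keep the underlying picture of [KZ]. Blowup requires a front that runs through all the modes, and this front either keeps its energy or leaves negative modes behind. In [KZ, Section 5] these scenarios are excluded by three separate lemmas. The argument there uses eleven families of auxiliary times, successive improvements of bounds on $u_j/u_{j-1}$, and an infinite product of error factors whose convergence comes from $s>1$.

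We instead pair the mode $u_{j-1}$ with the norm $r_j$ of the whole tail $(u_k)_{k\ge j}$. This pair performs an exact rotation, up to a single term involving $u_{j-2}$. (For two isolated modes the rotation is familiar; see [CDP, Section 1.2].) Integrating the resulting inequality (10) excludes both scenarios. There is one sequence of hitting times, and there are no errors to sum. The only outside tools are Picard's theorem and Gronwall's inequality.

Sections 2 and 3 contain the entire proof of Theorem 1. Section 5 recalls a known short argument for the companion blowup theorem of [KZ].

## 2. Elementary facts

Let $s\ge1$. The right side of (1) is $B(u,u)$, where
$$B(u,v)_j=\lambda^ju_{j-1}v_j-\lambda^{j+1}u_{j+1}v_{j+1}.$$
Since $\lambda^j|u_j|\le\|u\|_s$, we have $\|B(u,v)\|_s\le(\lambda+1)\|u\|_s\|v\|_s$. Picard's theorem gives a unique maximal solution. It is $C^1$ with values in $H^s$, and it continues as long as its norm stays bounded. So it suffices to bound $\|u(t)\|_s$ for a solution on a finite interval $[0,T)$.

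Put
$$
r_j=\Big(\sum_{k\ge j}u_k^2\Big)^{1/2},\qquad \rho_j=\lambda^jr_j,\qquad \kappa=1-\lambda^{-2}.
$$
Exchanging the order of summation gives $\sum_j\lambda^{2sj}r_j^2\le\kappa^{-1}\|u\|_s^2$. In particular $\rho_j(0)\to0$.

Multiply the $k$th equation by $2u_k$ and sum over $k\ge j$. The sum telescopes:

$$
(r_j^2)'=2\lambda^ju_{j-1}u_j^2. \tag{2}
$$

Thus $R=r_0$ is constant, and it bounds every $|u_j|$ and $r_j$. Also $(r_{j+1}^2)'\le2\lambda\rho_jr_{j+1}^2$, so

$$
\rho_{j+1}(t)\le\rho_{j+1}(0)\exp\Big(\lambda\int_0^t\rho_j\Big). \tag{3}
$$

By (1), each function $u_k(t)\exp(-\lambda^k\int_0^tu_{k-1})$ is nonincreasing. Together with (2), this gives the following rule.

**Sign rule.** *If $u_{j-1}(t)\le0$, then on $[t,T)$ we have $u_{j-1}\le0$ and $r_j$ is nonincreasing.*

## 3. Proof of Theorem 1

### Step 1. It suffices to bound one tail

Choose $J\ge1$ so that

$$
e^{\lambda^2T}\rho_j(0)<1\qquad\text{for all }j\ge J. \tag{4}
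$$

Suppose that $\rho_N\le\lambda$ on $[0,T)$ for some $N\ge J$. Then (3) and induction give $\rho_j(t)\le e^{\lambda^2T}\rho_j(0)<1$ for all $j>N$. Hence

$$
\|u(t)\|_s^2\le\lambda^{2sN}R^2+\kappa^{-1}e^{2\lambda^2T}\|u(0)\|_s^2\qquad(0\le t<T), \tag{5}
$$

which is the required bound. We therefore assume, for a contradiction, that

$$
\sup_{[0,T)}\rho_j>\lambda\qquad\text{for all }j\ge J. \tag{6}
$$

### Step 2. The front

For $j\ge J$, let $t_j$ be the first time at which $\rho_j=1$. By (3) and (4), $\rho_{j+1}<1$ on $[0,t_j]$, so $t_j<t_{j+1}$. Set
$$
I_j=[t_j,t_{j+1}],\qquad a_j=r_j(t_{j+1}).
$$

We claim that $\rho_j\ge1$ on $I_j$. Suppose $\rho_j(t)<1$ for some $t\in I_j$. Then $r_j$ has decreased, so by (2) the mode $u_{j-1}$ was negative at some time before $t$. The sign rule gives $\rho_{j+1}\le\lambda\rho_j<\lambda$ on $[t,T)$. Since $\rho_{j+1}\le1$ on $[0,t]$, this contradicts (6).

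Thus $\rho_{j+1}\le1\le\rho_j$ on $I_j$, and so $r_{j+1}\le r_j/\lambda$ there. Consequently

$$
a_j\ge\lambda^{-j},\qquad\text{and}\qquad u_j^2=r_j^2-r_{j+1}^2\ge\kappa r_j^2>0\ \text{ on }I_j. \tag{7}
$$

On $I_j$ define
$$
\omega_j=\frac{\lambda^ju_j^2}{r_j}\ge\kappa\rho_j,\qquad\text{and put}\qquad L_j=\int_{I_j}\omega_j\,dt .
$$
Apply (3) at time $t_{j+1}$, using $\rho_j\le1$ on $[0,t_j]$:

$$
1\le\rho_{j+1}(0)\exp\big(\lambda T+\lambda L_j/\kappa\big). \tag{8}
$$

Since $\rho_{j+1}(0)\to0$, we conclude that $L_j\to\infty$.

### Step 3. The angle

On $I_j$, equations (2) and (1) read

$$
r_j'=\omega_ju_{j-1},\qquad u_{j-1}'=-\omega_jr_j+\lambda^{j-1}u_{j-2}u_{j-1}. \tag{9}
$$

Write $(u_{j-1},r_j)=r_{j-1}(\cos\theta,\sin\theta)$ with $0<\theta<\pi$. Then
$$
\theta'=\frac{u_{j-1}r_j'-r_ju_{j-1}'}{r_{j-1}^2}
=\omega_j-\frac{\lambda^{j-1}u_{j-2}u_{j-1}r_j}{r_{j-1}^2}
=\omega_j-\frac{r_j^2}{\lambda u_j^2}\cdot\frac{u_{j-2}\,r_j'}{r_{j-1}^2}.
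$$
Writing $x_+=\max(x,0)$ and using (7), we obtain the key inequality

$$
\boxed{\ \omega_j\le\theta'+\frac{(u_{j-2}\,r_j')_+}{\kappa\,r_{j-1}^2}\quad\text{on }I_j.\ } \tag{10}
$$

The integral of $\omega_j$ over $I_j$ tends to infinity, while that of $\theta'$ is less than $\pi$. It remains to show that the last term cannot make up the difference.

Call an index $j\ge J$ *open* if $u_{j-1}(t_{j+1})>0$, and *closed* otherwise.

**Lemma 2.** *Let $j\ge J+2$ and $L_j>\pi$.*

*(a) If $j$ is open, then $j-1$ is open, $a_j\ge a_{j-1}$, and $L_j\le\pi+R^2/(\kappa a_{j-1}^2)$.*

*(b) If $j-2$ and $j-1$ are closed, then $L_j\le\pi+a_{j-2}/(\kappa a_j)$.*

*Proof.* (a) By the sign rule, $u_{j-1}>0$ throughout $I_j$. Hence $r_j'>0$ and $0<\theta<\pi/2$ there. The sign rule also shows that $P=\{t\in I_j:u_{j-2}(t)>0\}$ is an initial subinterval of $I_j$. On the interval $I_j\setminus P$, (10) gives $\omega_j\le\theta'$. Therefore

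$$
\int_P\omega_j\,dt\ge L_j-\frac\pi2>\frac\pi2. \tag{11}
$$

In particular $P$ is nonempty. So $u_{j-2}(t_j)>0$, which says that $j-1$ is open. By (2), $r_{j-1}\ge r_{j-1}(t_j)=a_{j-1}$ on $P$.

Suppose $a_j<a_{j-1}$. Then $0<r_j\le a_j<a_{j-1}$ on $I_j$, and on $P$ the first equation in (9) gives
$$
\omega_j=\frac{r_j'}{\sqrt{r_{j-1}^2-r_j^2}}\le\frac{r_j'}{\sqrt{a_{j-1}^2-r_j^2}}=\Big(\arcsin\frac{r_j}{a_{j-1}}\Big)'.
$$
This yields $\int_P\omega_j\,dt\le\pi/2$, contrary to (11). So $a_j\ge a_{j-1}$.

Finally, the last term of (10) vanishes off $P$ and is at most $Rr_j'/(\kappa a_{j-1}^2)$ on $P$. Since $\int_Pr_j'\,dt\le R$, integrating (10) gives the bound on $L_j$.

(b) We have $u_{j-3}(t_{j-1})\le0$ and $u_{j-2}(t_j)\le0$. By the sign rule,
$$0\le-u_{j-2}\le r_{j-2}\le a_{j-2}\quad\text{on }I_j,$$
and $Q=\{t\in I_j:u_{j-1}(t)\le0\}$ is a terminal subinterval of $I_j$, possibly empty. Off $Q$ we have $r_j'>0$, so the last term of (10) vanishes. On $Q$ we have $r_j'\le0$. Since $r_{j-1}\ge r_j$, the last term is there at most
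$$
\frac{a_{j-2}}{\kappa}\cdot\frac{-r_j'}{r_j^2}=\frac{a_{j-2}}{\kappa}\Big(\frac1{r_j}\Big)'.
$$
Its integral over $Q$ is at most $a_{j-2}/(\kappa a_j)$. Integrating (10) proves (b). $\square$

### Step 4. Conclusion

Since $L_j\to\infty$, Lemma 2 applies to all large $j$. By (a), the successor of a large closed index is closed. This leaves two cases.

- *All large indices are open.* By (a), the positive sequence $a_j$ is eventually nondecreasing, and hence $L_j$ is bounded. This contradicts $L_j\to\infty$.
- *All large indices are closed.* By (b), $a_j/a_{j-2}\to0$, so $a_j$ decays faster than any geometric sequence. This contradicts $a_j\ge\lambda^{-j}$.

Thus (6) is false, (5) holds, and Theorem 1 is proved. $\blacksquare$

## 4. A growth bound

For $s>1$ the same argument bounds the index $N$ in Step 1. The scaling $u(t)\mapsto bu(bt)$ lets us normalize the datum.

**Corollary 3.** *Let $s>1$ and $\|u(0)\|_s\le1$. Then $\|u(t)\|_s\le\exp\exp\big(C(1+t)\big)$ for all $t\ge0$, where $C$ depends only on $\lambda$ and $s$.*

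*Proof.* Let $c,C$ denote positive constants depending only on $\lambda$ and $s$. Fix $T\ge1$. We have $R\le1$ and $\rho_j(0)\le\lambda^{-(s-1)j}$. We can therefore choose $J\le CT$ so that (4) holds and so that, for $j\ge J$, (8) implies

$$
L_j\ge cj\ge\pi+\lambda^4/\kappa. \tag{12}
$$

Let $N\ge J$ be the least index with $\rho_N\le\lambda$ on $[0,T)$. It exists by Section 3. By (5) it suffices to show $N\le e^{CT}$, and we may assume $N\ge J+4$.

The construction of $I_j$ and the estimates (7)–(10) used (6) only for the indices $j$ and $j+1$. So they hold for $J\le j\le N-2$, and Lemma 2 holds for $J+2\le j\le N-2$.

Let $k$ be the largest open index in $[J+2,N-2]$, or let $k=J+1$ if there is none. In the first case, Lemma 2(a) applied to $k,k-1,\dots,J+2$ gives $a_{k-1}\ge a_{J+1}\ge\lambda^{-J-1}$ and
$$
ck\le L_k\le\pi+\lambda^{2J+2}/\kappa.
$$
So $k\le e^{CT}$ in both cases.

The indices $k+1,\dots,N-2$ are closed. By Lemma 2(b) and (12), $a_j\le\lambda^{-4}a_{j-2}$ for $k+3\le j\le N-2$. Hence, whenever $m\ge0$ and $k+1+2m\le N-2$,
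$$
\lambda^{-(k+1+2m)}\le a_{k+1+2m}\le\lambda^{-4m},
$$
which forces $2m\le k+1$. It follows that $N\le2k+5\le e^{CT}$. Taking $T=1+t$ finishes the proof. $\square$

## 5. The companion blowup theorem

Kiselev and Zlatoš also proved [KZ, Theorem 1.1] that every nonzero $H^1$ datum leads to finite-time blowup in $H^1$ for the Katz–Pavlović model
$$
v_j'=\lambda^jv_{j-1}^2-\lambda^{j+1}v_jv_{j+1}\quad(j\ge0),\qquad v_{-1}=0.
$$
The linear functional of Jeong and Li [JL] proves this in a few lines. We include the argument for completeness and claim no novelty for it.

Local existence in $H^1$, the continuation criterion and the conservation of $\|v\|_0$ follow as in Section 2. Fix $q\in(\lambda^{2/3},\lambda)$ and put $F=\sum_j(q/\lambda)^jv_j$. By Cauchy–Schwarz,
$$|F|\le(1-q^2/\lambda^2)^{-1/2}\|v(0)\|_0$$
and
$$
F'=q\sum_jq^jv_j^2-\lambda\sum_jq^jv_jv_{j+1}
\ge(q-\lambda q^{-1/2})\sum_jq^jv_j^2
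\ge(q-\lambda q^{-1/2})\|v(0)\|_0^2>0.
$$
All the sums converge because $v\in H^1$. Thus $F$ is bounded while $F'$ is bounded below by a positive constant. The maximal existence time is therefore finite, and $\|v(t)\|_1$ blows up. $\square$
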